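\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Twisted equivariant $KK$-theory for almost connected groups]{Twisted equivariant $KK$-theory for almost connected groups and the Baum-Connes map for nuclear crossed products}
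\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a second countable almost connected group. We prove that the Baum-Connes assembly map of $G$ is an isomorphism for every separable type I coefficient algebra whose reduced crossed product is nuclear. We deduce the Baum-Connes isomorphism for the conjugation action of $G$ on itself with an arbitrary equivariant twist. Fok and Mathai proved this for connected semisimple linear groups with torsion-free fundamental group. For a Lie group $G$ with maximal compact subgroup $K$, the $K$-theory of the twisted crossed product is then the twisted equivariant $K$-theory of $K$, and their ring structure extends to all connected Lie groups with a multiplicative twist.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a connected compact Lie group $K$ act on itself by conjugation. For suitable twists, Freed, Hopkins and Teleman \cite{FHT} identify the twisted equivariant $K$-homology of $K$, with its Pontryagin product, as the Verlinde ring. Fok and Mathai \cite{FM} replace $K$ by a noncompact group $G$ having $K$ as a maximal compact subgroup. Their main theorem \cite[Theorem 2.3]{FM} states that, for their equivariant twists $\tau$ on $G$, the assembly map
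\begin{equation}\label{assembly}
KK^G_\bullet(C_0(G/K),\Gamma_0(\tau))\longrightarrow K_\bullet(\Gamma_0(\tau)\rtimes_rG)
\end{equation}
and the Connes-Kasparov map are isomorphisms, and that these groups inherit the ring structure of the compact case. They assume that $G$ is connected, semisimple and linear, with torsion-free fundamental group.

The goal of this paper is to remove those hypotheses. Our main results are the following. In the first two, $G$ is any second countable locally compact group whose group of components $G/G_0$ satisfies the Baum-Connes conjecture with arbitrary coefficients. This includes every almost connected group.
\begin{enumerate}
\item If $A$ is a separable type I $G$-algebra and $A\rtimes_rG_0$ is nuclear, then the assembly map of $G$ with coefficients in $A$ is an isomorphism (Theorem \ref{nuclearthm}).
\item The assembly map is an isomorphism for every equivariant twist on $G$, and more generally on any locally compact group on which $G$ acts by automorphisms (Theorem \ref{mainthm} (1)).
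\item If $G$ is an almost connected Lie group, then $K_\bullet(\Gamma_0(\tau)\rtimes_rG)\cong K_K^\bullet(K,\tau|_K)$ for every twist $\tau$ on $G$, with no orientability hypothesis. For connected $G$, multiplicative twists give rings (Theorem \ref{mainthm} (2), (3)).
\end{enumerate}

The closest earlier results are these. Chabert, Echterhoff and Nest \cite[Theorem 1.2]{CEN} prove (1), for the same class of groups, when $A$ is the algebra of compact operators; nuclearity is automatic there. Tu's theorem \cite{Tu} covers amenable actions on locally compact spaces. We use both theorems. Wei \cite{We} treats flag varieties of real semisimple groups. The orbit method of \cite{CEN}, in the form given by Echterhoff, Li and Nest \cite[\S 2]{ELN}, reduces the conjecture for a type I algebra to the stabilizers under two conditions: the orbits in the spectrum are locally closed, and the orbit space is built from totally disconnected spaces and finite dimensional simplicial complexes. That method is suited to algebraic groups, but conjugacy classes in a connected Lie group need not be locally closed (Example \ref{mautner}). Result (1) requires neither condition.

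The proof of (1) is an induction on the dimension of $G$. We do not use the orbit space of the spectrum $\widehat A$. We send a point of $\widehat A$ to the Lie algebra of its stabilizer, and apply the orbit method in the Grassmannian of $\fg$, where the action can be made semialgebraic. This leaves the case in which all stabilizers have the same identity component $H$. If $H$ is nontrivial, we absorb a normal subgroup of $G$ into the coefficients and lower the dimension, as in the Mackey analysis of \cite{CEN}. If $H$ is trivial, nuclearity forces a transversal groupoid to be amenable, by a theorem of Takeishi \cite{Ta}, and Tu's theorem applies. Barlak and Li \cite{BL} combined these last two theorems in their work on the UCT. Result (2) follows from (1) and a separate proof of nuclearity, given in \S\ref{sect:nuclearity}.

We do not prove the conjecture with arbitrary coefficients for connected groups. Dropping nuclearity from (1) would already settle it for $SL(3,\ZZ)$. The remaining hypotheses are discussed in the remarks at the end of the paper.

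\section{Review of the Baum-Connes assembly map}

Groups and groupoids that act on $C^*$-algebras are second countable, locally compact and Hausdorff. So are spaces, except that spectra need not be Hausdorff. Coefficient algebras are separable. We write $\rtimes$ and $\rtimes_r$ for full and reduced crossed products, and $\cK=\cK(\ell^2)$. We say that $G$ \emph{satisfies BC for} $A$, or that $A$ is \emph{good} if $G$ is understood, when the assembly map $K^{\rm top}_\bullet(G;A)\to K_\bullet(A\rtimes_rG)$ is bijective. This property is invariant under equivariant Morita equivalence, so we may always assume that $A$ is stable.

Let $A$ be of type I. Given a continuous map $f:\widehat A\to Z$ and a locally closed set $Y\subseteq Z$, let $A_Y$ be the subquotient of $A$ with spectrum $f^{-1}(Y)$, and put $A_z=A_{\{z\}}$. If no map is named, $f$ is the identity. Points $x$ of $\widehat A$ are locally closed, and $A_x$ is an algebra of compact operators. If $A$ is stable and nonzero, it has a nonzero ideal isomorphic to $C_0(U,\cK)$, namely the ideal generated by any nonzero abelian element.

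\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{HK} An amenable group satisfies BC for all coefficients.
\item \cite[Theorem 1.2]{CEN} An almost connected group satisfies BC for $\cK$, with any action.
\item \cite{CE}, \cite[\S 2]{CEN} Let $H\subseteq G$ be a closed subgroup and $\widehat A\to G/H$ a continuous equivariant map. Then $A$ is induced from $A_{eH}$, and $G$ satisfies BC for $A$ if and only if $H$ does for $A_{eH}$. The corresponding crossed products, full or reduced, are Morita equivalent.
\item \cite{CE}, \cite[\S 2]{CEN} Let $N$ be a closed normal subgroup and $q:G\to G/N$ the quotient map. There is an action of $G/N$ on $B=(A\rtimes_rN)\otimes\cK$ such that $B\rtimes_r(G/N)$ is Morita equivalent to $A\rtimes_rG$. Assume that $N=G_0$ or that $G$ is almost connected, and that $q^{-1}(C)$ satisfies BC for $A$ for every compact subgroup $C\subseteq G/N$. Then $G$ satisfies BC for $A$ if and only if $G/N$ does for $B$.
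\end{enumerate}
\end{theorem}

Let $G$ be almost connected. Kasparov's element $\gamma\in KK^G(\CC,\CC)$ is an idempotent whose pullback to every proper $G$-space is $1$. The assembly map is injective with image $\gamma K_\bullet(A\rtimes_rG)$. Thus $A$ is good exactly when
\[
\cO_G(A):=(1-\gamma)K_\bullet(A\rtimes_rG)
\]
vanishes. Since $G$ is exact, $\cO_G$ has six-term exact sequences and commutes with inductive limits. For these facts see \cite{Ka} and \cite[\S\S 2, 3]{CEN}. Let $Q$ be a cone of the Dirac element in the category $KK^G$. It is the direct summand of $\CC$ cut out by $1-\gamma$ \cite[\S 8]{MN}, so
\begin{equation}\label{cone}
\gamma\otimes 1_Q=0,\qquad \cO_G(A)\cong K_\bullet((A\otimes Q)\rtimes_rG).
\end{equation}

We also use Le Gall's $KK$-theory for groupoids \cite{LG} and the following two results.

\begin{theorem}\label{groupoids}
\begin{enumerate}
\item \cite[Theorem 5.4]{Ta} If the reduced $C^*$-algebra of some Fell line bundle over an \'etale groupoid is nuclear, then the groupoid is amenable.
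\item \cite[Th\'eor\`eme 9.3]{Tu} Let $\cG$ be an amenable groupoid with a Haar system and unit space $U$. There are a proper $\cG$-space $Z$, a $\cG\ltimes Z$-algebra $P$, and classes $\eta\in KK^{\cG}(C_0(U),P)$ and $D\in KK^{\cG}(P,C_0(U))$ with $\eta\otimes_PD=1$.
\end{enumerate}
\end{theorem}

The last two lemmas of this section collect standard facts on nuclearity. Recall that a separable $C^*$-algebra is nuclear if and only if all its representations, or equivalently all its factor representations, generate injective von Neumann algebras \cite{ChE,Co}.

\begin{lemma}\label{permanence}
Let $A$ be a $G$-algebra and $N$ a closed normal subgroup of $G$.
\begin{enumerate}
\item Nuclearity of $A\rtimes_rG$ passes to invariant ideals and quotients of $A$.
\item If $G/N$ is amenable and $A\rtimes_rN$ is nuclear, then $A\rtimes_rG$ is nuclear.
\item If $G/N$ is discrete or abelian and $A\rtimes_rG$ is nuclear, then $A\rtimes_rN$ is nuclear.
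\item Let $M\to N$ be a continuous homomorphism with dense image. If $G/N$ is amenable and $A\rtimes M$ is nuclear, then $A\rtimes G$ is nuclear.
\item If $G/G_0$ is amenable, then $\cK\rtimes G$ is nuclear for every action on $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The new crossed products are ideals and quotients of $A\rtimes_rG$.

(2) Use the Morita equivalence of Theorem \ref{known} (4).

(3) If $N$ is open, there is a conditional expectation onto $A\rtimes_rN$. If $G/N$ is abelian, the crossed product of $A\rtimes_rG$ by the dual action of $\widehat{G/N}$ is nuclear. Fourier transformation in the regular representation identifies it with $C_0(G/N,A)\rtimes_rG$, which is Morita equivalent to $A\rtimes_rN$.

(4) Let $(\pi,u)$ be a covariant representation. The commutant $(\pi(A)\cup u(N))'$ is injective, and $G/N$ acts on it. An invariant mean gives a conditional expectation onto the fixed point algebra $(\pi(A)\cup u(G))'$. Hence this algebra and its commutant are injective.

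(5) By (4) we may take $G$ connected. Then $\cK\rtimes G$ is a quotient of $\cK\otimes C^*(G')$ for a central extension $G'$ of $G$ by $\TT$. Connected groups have nuclear $C^*$-algebras \cite{Co}.
\end{proof}

\begin{lemma}\label{factor}
Let $A$ be a type I $G$-algebra. Let $f:\widehat A\to Z$ be either the identity or a continuous equivariant map to a Hausdorff $G$-space, and suppose that the orbits in $Z$ are locally closed. If every $A_z\rtimes G_z$ is nuclear, respectively of type I, then so is $A\rtimes G$.
\end{lemma}

\begin{proof}
Let $(\pi,u)$ be a factor representation. For an invariant open set $O\subseteq Z$, the support projection of $\pi(A_O)$ is central, so it is $0$ or $1$. Let $Z'$ be the complement of the largest $O$ for which it is $0$. Any two nonempty invariant open subsets of $Z'$ meet, so by Baire's theorem $Z'$ has a dense orbit $Gz$. This orbit is open in $Z'$, and is homeomorphic to $G/G_z$ by Glimm's theorem (see \cite[\S 2]{ELN}). Thus $\pi$ factors through $A_{Z'}$ and is nondegenerate on its ideal $A_{Gz}$. The factor is therefore generated by a representation of $A_{Gz}\rtimes G$, which is Morita equivalent to $A_z\rtimes G_z$.
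\end{proof}

\section{The nuclear case}

\subsection{A stratification argument}
In this subsection $G$ is almost connected and coefficient algebras are of type I. The three lemmas are versions of the orbit method of \cite{CEN,ELN}. We include proofs because our maps on $\widehat A$ need not be open.

\begin{lemma}\label{zorn}
Consider a class of $G$-algebras closed under quotients by invariant ideals. If each nonzero member has a nonzero good invariant ideal, then each member is good.
\end{lemma}

\begin{proof}
By continuity of $\cO_G$ and Zorn's lemma, a member $A$ has a maximal good invariant ideal $I$. If $I\ne A$, the preimage of a nonzero good invariant ideal of $A/I$ is good by the six-term sequence. This contradicts maximality.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition 3.1]{CEN}}]\label{fibres}
Let $\widehat A\to\RR^m$ be continuous and $G$-invariant. If all fibres $A_y$ are good, then $A$ is good.
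\end{lemma}

\begin{proof}
By induction on $m$ it suffices to treat a map to $[0,1]$. For $a<b<c$, the six-term sequences and the vanishing of $\cO_G(A_b)$ show that restriction gives an isomorphism
\[
\cO_G(A_{[a,c]})\cong\cO_G(A_{[a,b]})\oplus\cO_G(A_{[b,c]}).
\]
By bisection, a nonzero class in $\cO_G(A)$ would remain nonzero on nested closed intervals $I_n$ shrinking to a point $y$. This is impossible, because $\varinjlim\cO_G(A_{I_n})=\cO_G(A_y)=0$.
\end{proof}

\begin{lemma}\label{semialg}
Let $G$ act continuously on a closed semialgebraic set $Z\subseteq\RR^m$, with semialgebraic orbit equivalence relation. Let $f:\widehat A\to Z$ be continuous and equivariant. If $G_z$ satisfies BC for $A_z$ for all $z$, then $A$ is good.
\end{lemma}

\begin{proof}
Definable choice \cite[Chapter 6, \S 1]{vdD} gives a semialgebraic map $s:Z\to\RR^m$ whose nonempty fibres are the orbits. Put $Z_0=Z$, and let $Z_{i+1}$ be the closure of the set of discontinuities of $s|_{Z_i}$. These sets are closed, invariant and semialgebraic. By cell decomposition their dimensions decrease strictly until they become empty.

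On $Y_i=Z_i\setminus Z_{i+1}$ the map $s$ is continuous. Each orbit in $Y_i$ is therefore closed in $Y_i$ and homeomorphic to $G/G_z$, and $A_{Gz}$ is good by Theorem \ref{known} (3). Lemma \ref{fibres}, applied to $s\circ f$, shows that $A_{Y_i}$ is good. The six-term sequences complete the proof.
\end{proof}

\subsection{Discrete stabilizers}
A type I spectrum need not contain a nonempty invariant Hausdorff open set. We therefore work with a groupoid.

\begin{proposition}\label{discrete}
Let $G$ be an almost connected Lie group and $A$ a type I $G$-algebra. If all stabilizers in $\widehat A$ are discrete and $A\rtimes_rG$ is nuclear, then $A$ is good.
\end{proposition}

\begin{proof}
We may assume that $A$ is stable and nonzero. By Lemma \ref{zorn} it suffices to find a nonzero good invariant ideal. Choose an ideal $A_U\cong C_0(U,\cK)$ and a point $x_0\in U$.

\emph{Step 1: a transversal.} We follow the classical construction of local cross-sections. Let $n=\dim G$. Choose a compact neighbourhood $W_0$ of $e$, contained in the domain of a chart $\kappa$, such that $g\mapsto gx_0$ embeds $W_0$ in $U$. Extend $gx_0\mapsto\kappa(g)$ to a continuous map $\Phi_0:U\to\RR^n$. For $x$ near $x_0$ put
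\[
\Phi(x)=\int_G\psi(h)\Phi_0(hx)\,d_rh,
\]
where $d_rh$ is right Haar measure and $\psi\ge0$ is smooth, has integral $1$ and is supported near $e$. Then $\Phi(gx)=\int\psi(hg^{-1})\Phi_0(hx)\,d_rh$ is smooth in $g$ near $e$, with derivative jointly continuous in $(g,x)$. If the support of $\psi$ is small, this derivative is invertible at $(e,x_0)$.

The implicit function theorem with a parameter gives open sets $W\ni e$ and $U_1\ni x_0$ such that, for $x\in U_1$, the equation $\Phi(w^{-1}x)=\Phi(x_0)$ has a unique solution $w=\theta(x)\in W$, continuous in $x$. Let $T=\theta^{-1}(e)$. The action maps $\{(w,t)\in W\times T:wt\in U_1\}$ homeomorphically onto the open set
\[
U_2=\{x\in U_1:\theta(x)^{-1}x\in U_1\},
\]
with inverse $x\mapsto(\theta(x),\theta(x)^{-1}x)$. By equivariance, $G\times T\to\widehat A$ is a local homeomorphism.

Replace $U$ by $U_2$, and let
\[
\cG=\{(g,x)\in G\times U:gx\in U\},\qquad \cH=\{(g,t)\in G\times T:gt\in T\}.
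\]
The groupoid $\cG$ is open in $G\times U$. It is thus locally compact and Hausdorff, and Haar measure gives it a Haar system. The set $T$ is closed in $U$, and the range map from the arrows with source in $T$ is a local homeomorphism onto $U$. Hence $\cH$ is \'etale and equivalent to $\cG$.

\emph{Step 2: amenability.} Let $I=A_U$ and $J=A_{GU}$. The action of $G$ induces isomorphisms $A_x\to A_{gx}$, which make $I$ a $\cG$-algebra. A $G$-algebra $B$ can be pulled back along $c:\cG\to G$, $c(g,x)=g$, and
\begin{equation}\label{morita}
(I\otimes B)\rtimes_r\cG\quad\text{is Morita equivalent to}\quad(J\otimes B)\rtimes_rG.
\end{equation}
Indeed, the left side is the hereditary subalgebra of the right side generated by $I\otimes B$. The norms agree because the regular representations at the points of $U$ are jointly faithful on the right side and compress to those of $\cG$. The subalgebra is full because the translates of $I$ generate $J$. This is an instance of the theorem on enveloping actions in \cite{Ab}.

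Taking $B=\CC$, we find that $I\rtimes_r\cG$ is nuclear. By the equivalence theorem for reduced crossed products \cite{SW}, so is $C_0(T,\cK)\rtimes_r\cH$. Its corner by a constant rank one projection is the reduced algebra of a Fell line bundle over $\cH$. By Theorem \ref{groupoids} (1), $\cH$ is amenable. Amenability is invariant under equivalence \cite{ADR}, so $\cG$ is amenable.

\emph{Step 3: $c^*\gamma=1$.} Take $Z,P,\eta,D$ from Theorem \ref{groupoids} (2). The proper groupoid $\cG\ltimes Z$ has a continuous cut-off function $\chi\ge0$. Thus
\[
d\nu_z(g)=\chi(g^{-1}z)\,dg
\]
is a probability measure on $G$ for each $z\in Z$. Here $dg$ is left Haar measure, and the density is $0$ where $g^{-1}z$ is undefined. The densities are lower semicontinuous in $z$ and have constant integral, so they are continuous in $L^1(G)$. Also $\nu_{gz}=g_*\nu_z$.

The positive measures on $G$ with mass in $(\frac12,1]$ form a locally compact proper $G$-space $\mathcal M$ in the weak-$*$ topology \cite{KS}. We have just factored $\cG\ltimes Z\to G$ through $G\ltimes\mathcal M$. So $\gamma$ pulls back to $1$ on $\cG\ltimes Z$, and $c^*\gamma\otimes1_P=1_P$ in $KK^{\cG}(P,P)$. The exterior product over $U$ is commutative, whence
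\[
c^*\gamma=\eta\otimes_P(c^*\gamma\otimes1_P)\otimes_PD=1.
\]
By \eqref{cone}, the identity of $I\otimes Q$ in $KK^{\cG}$ equals $1_I\otimes c^*(\gamma\otimes1_Q)=0$. Reduced descent gives $K_\bullet((I\otimes Q)\rtimes_r\cG)=0$. By \eqref{morita} and \eqref{cone}, $J$ is good.
\end{proof}

\subsection{Semisimple stabilizers}
The spectrum in the next proposition may be infinite dimensional, so Lemma \ref{fibres} does not apply to it directly. We use a rigidity argument in the spirit of Rosenberg's theorem on pointwise unitary actions \cite{Ro}.

\begin{proposition}\label{semisimple}
Let $H$ be a closed connected semisimple normal subgroup of a Lie group $G$, with $C=G/H$ compact. Let $A$ be a type I $G$-algebra such that every stabilizer in $\widehat A$ has identity component $H$. Then $A$ is good.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a trivial action on $\widehat A$.} Again we look for a nonzero good invariant ideal. Choose a Hausdorff open set $U\subseteq\widehat A$ and a nonempty open set $O$ that is relatively compact in $U$. Since $C$ is compact, $Y=CO$ is covered by finitely many translates $U_i$ of $U$. A point of $Y$ outside the closed nowhere dense set $\bigcup_i\partial U_i$ can be separated by open sets from every other point of $Y$. The interior of the set of points with this separation property is therefore a nonempty invariant Hausdorff open set.

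In that set choose a point whose finite stabilizer $F\subseteq C$ has least order. The slice theorem gives an invariant open neighbourhood $C\times_FS$, and minimality forces $F$ to act trivially on $S$. By Theorem \ref{known} (3), it is enough to prove BC for the preimage of $F$ acting on $A_S$.

We may thus assume that $G_0=H$, that $G/H=F$ is finite, and that $G$ acts trivially on $\widehat A$. All ideals are now invariant. By Lemma \ref{zorn} we may take $A=C_0(U,\cK)$, with the action $\alpha$ given by a continuous family of actions $\alpha_x$ on $\cK$.

\emph{Step 2: the central character.} By Bargmann's theorem, $\alpha_x|_H$ is implemented by a unitary representation $u_x$ of the universal cover $\widetilde H$. It is unique because $\widetilde H$ is perfect. The commutator of two unitaries depends continuously on their images in $PU(\ell^2)$, and each $h\in\widetilde H$ is a product of commutators. So $x\mapsto u_x(h)$ is strongly continuous. We obtain a homomorphism $u$ from $\widetilde H$ to the Polish group $UM(A)$ of unitary multipliers. Its graph is closed, so it is strictly continuous.

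The restriction of $u_x$ to $\pi_1(H)$ is a character that depends continuously on $x$. Since $\pi_1(H)$ is finitely generated, its dual embeds in some $\RR^m$. By Lemma \ref{fibres} we may assume that this character is constant. By Lemma \ref{zorn} it then suffices to prove that $A$ becomes good after $U$ is shrunk around a given point $x_0$.

\emph{Step 3: local constancy.} Let $\beta=\alpha\otimes\overline{\alpha_{x_0}}$, acting on $B=A\otimes\overline{\cK}$. The representation $v=u\otimes\overline{u_{x_0}}$ descends to $H$ and implements $\beta|_H$. Uniqueness gives $\beta_g(v(h))=v(ghg^{-1})$ for $g\in G$. At $x_0$, the action $\beta$ is implemented by the natural unitary representation $\lambda$ of $G$ on $\ell^2\otimes\overline{\ell^2}$, which extends $v_{x_0}$.

Choose representatives $g_a\in G$ for the elements $a\in F$. After shrinking $U$, we have $\beta_{g_a}=\Ad w_a$ with $w_a\in UM(B)$ and $w_a(x_0)=\lambda(g_a)$. The formula
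\[
w_aw_b=\sigma(a,b)\,v(g_ag_bg_{ab}^{-1})\,w_{ab}
\]
defines a cocycle $\sigma\in Z^2(F,C(U,\TT))$ equal to $1$ at $x_0$. After shrinking $U$ again, the principal argument of $\sigma$ is a cocycle with values in $C(U,\RR)$. It is a coboundary because $F$ is finite. We can therefore rescale the $w_a$ to make $\sigma=1$. Then $hg_a\mapsto v(h)w_a$ is a strictly continuous homomorphism implementing $\beta$.

The action $\overline{\alpha_{x_0}}\otimes\alpha_{x_0}$ is also unitarily implemented. Hence $\alpha$ is Morita equivalent to $\beta\otimes\alpha_{x_0}$, and so to $\mathrm{id}\otimes\alpha_{x_0}$ on $C_0(U)\otimes\cK$. By \eqref{cone},
\[
\cO_G(A)\cong K_\bullet\bigl(C_0(U)\otimes((\cK\otimes Q)\rtimes_rG)\bigr).
\]
The second tensor factor has zero $K$-theory by Theorem \ref{known} (2). The K\"unneth theorem gives $\cO_G(A)=0$.
\end{proof}

\subsection{An induction on the dimension}
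We use Chevalley's theorem that the derived algebra of a linear Lie algebra is algebraic. It implies that the commutator subgroup of a connected Lie group has closed semialgebraic image in every finite dimensional representation.

\begin{theorem}\label{nuclearthm}
Let $G$ be a second countable locally compact group such that $G/G_0$ satisfies BC for all coefficients. Let $A$ be a separable type I $G$-algebra such that $A\rtimes_rG_0$ is nuclear. Then the assembly map
\[
K^{\rm top}_\bullet(G;A)\longrightarrow K_\bullet(A\rtimes_rG)
\]
is an isomorphism. If $G$ is almost connected, it suffices to assume that $A\rtimes_rG$ is nuclear.
\end{theorem}

\begin{proof}
We first prove the following statement by induction on $n$.
\begin{quote}
$(*_n)$ If $G$ is a Lie group of dimension at most $n$ with $G/G_0$ amenable, $A$ is of type I, and $A\rtimes_rG$ is nuclear, then $G$ satisfies BC for $A$.
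\end{quote}
For $n=0$ this is Theorem \ref{known} (1). Let $\dim G=n>0$. By Lemma \ref{permanence} (2) and (3), nuclearity passes to $G_0$ and to its finite extensions in $G$. By Theorem \ref{known} (1) and (4) we may therefore assume that $G$ is almost connected.

\emph{Step 1: reduction to $\Ad(G)$ semialgebraic.} Let $N=\overline{[G_0,G_0]}$. The group $G/N$ is amenable, and $A\rtimes_rN$ is nuclear by Lemma \ref{permanence} (3). Suppose that $G/N$ is not compact. The preimage of each of its compact subgroups then has dimension less than $n$, and has nuclear crossed product by Lemma \ref{permanence} (2). In this case $(*_{n-1})$ and Theorem \ref{known} (1), (4) show that $A$ is good.

If $G/N$ is compact, then $G=KN$ for a maximal compact subgroup $K$. Compact linear groups are algebraic, so $\Ad(G)=\Ad(K)\Ad(N)$ is closed and semialgebraic. We assume this in Step 2.

\emph{Step 2: reduction to a constant stabilizer algebra.} By Lemma \ref{zorn} it suffices to find a nonzero good invariant ideal. Let $Y$ be the saturation of a nonempty Hausdorff open subset of $\widehat A$, and let $\fg_x$ be the Lie algebra of the closed subgroup $G_x$.

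Suppose that $x_i\to x$ in $Y$, that $\xi_i\in\fg_{x_i}$, and that $\xi_i\to\xi$. Then $x_i$ also converges to $\exp(t\xi)x$. For small $t$ both limits lie in one Hausdorff open set, so $\xi\in\fg_x$. It follows that the set $Y'\subseteq Y$ on which $\dim\fg_x$ takes its least value $d$ is open and invariant, and that
\[
f:Y'\to\mathrm{Gr}_d(\fg),\qquad f(x)=\fg_x,
\]
is continuous and equivariant. Replace $A$ by $A_{Y'}$. By Step 1 and Lemma \ref{semialg}, it is enough to show that $G_z$ satisfies BC for $A_z$ for every $z\in f(Y')$.

The algebra $A_z\rtimes_rG_z$ is Morita equivalent to $A_{Gz}\rtimes_rG$, so it is nuclear. The group $\Ad(G_z)$ is closed and semialgebraic, so it has finitely many components. The kernel of $\Ad$ contains the centre of $G_0$ with finite index. Hence $\pi_0(G_z)$ is amenable. If $\dim G_z<n$, then $(*_{n-1})$ applies.

Otherwise $G_z$ is open in $G$, and we replace $(G,A)$ by $(G_z,A_z)$. Now $G$ is almost connected, and all stabilizers in $\widehat A$ have the same identity component $H$. It is closed and normal in $G$.

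\emph{Step 3: lowering the dimension.} If $H$ is trivial, use Proposition \ref{discrete}. If $H$ is nontrivial and semisimple, let $M=H$. In the remaining case let $M$ be the closure of the last nontrivial term in the derived series of the radical of $H$. Then $M$ is a closed connected normal subgroup of $G$ of positive dimension. It is semisimple or abelian, and it acts trivially on $\widehat A$.

For $x\in\widehat A$, the algebra $A_x\rtimes M$ is a quotient of $A_x\otimes C^*(M')$. Here $M'$ is the universal cover of $M$ in the semisimple case, and a central extension of $M$ by $\TT$ in the abelian case. Connected semisimple and connected nilpotent Lie groups are of type I. By Lemma \ref{factor}, $A\rtimes M$ is of type I, and hence so is $B=(A\rtimes_rM)\otimes\cK$. As $B\rtimes_r(G/M)$ is nuclear, $G/M$ satisfies BC for $B$ by $(*_{n-1})$.

The preimage of any compact subgroup of $G/M$ satisfies BC for $A$. In the abelian case it is amenable, and in the semisimple case Proposition \ref{semisimple} applies. Theorem \ref{known} (4) now proves $(*_n)$.

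\emph{Step 4: general groups.} Let $G$ be almost connected, with $A\rtimes_rG$ nuclear. There is a compact normal subgroup $N$ such that $G/N$ is an almost connected Lie group \cite{MZ}. The algebra $A\rtimes N$ embeds in $A\otimes\cK(L^2N)$, so it is of type I. Compact subgroups of $G/N$ have compact preimages. The Lie group case and Theorem \ref{known} (4) show that $A$ is good.

Finally, let $G$ and $A$ be as in the first assertion. By Lemma \ref{permanence} (2) and the previous paragraph, the preimage of each compact subgroup of $G/G_0$ satisfies BC for $A$. Apply Theorem \ref{known} (4) with $N=G_0$.
\end{proof}

For the following stabilizers, this removes the condition on the orbit space from the orbit method of \cite[\S 2]{ELN}.

\begin{corollary}
Let $G$ be almost connected and $A$ a type I $G$-algebra. If the orbits in $\widehat A$ are locally closed and every $G_x/(G_x)_0$ is amenable, then $G$ satisfies BC for $A$.
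\end{corollary}

\begin{proof}
The algebra $A\rtimes G$ is nuclear by Lemma \ref{permanence} (5) and Lemma \ref{factor}.
\end{proof}

\section{The conjugation action}

\subsection{The twists}
A \emph{twist} on a $G$-space $X$ is a $G$-equivariant Dixmier-Douady bundle $\tau$. That is, $\tau$ is a locally trivial bundle of algebras of compact operators, with a continuous action of $G$ covering the action on $X$. The algebra $\Gamma_0(\tau)$ of sections vanishing at infinity is of type I and has spectrum $X$.

For a compact Lie group $K$ acting on itself by conjugation, and a twist $\sigma$ on $K$, we write
\[
K_K^\bullet(K,\sigma)=K_\bullet(\Gamma(\sigma)\rtimes K),\qquad K^K_\bullet(K,\sigma)=KK^K_\bullet(\Gamma(\sigma^{\rm op}),\CC).
\]
Let $m,p_1,p_2:K\times K\to K$ be the multiplication and the projections. We call $\sigma$ \emph{multiplicative} if it is equipped with an equivariant Morita equivalence $m^*\sigma\simeq p_1^*\sigma\otimes p_2^*\sigma$ that is associative up to isomorphism. The exterior product followed by $m_*$ is then the Pontryagin product on $K^K_\bullet(K,\sigma)$.

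Let $G$ be a connected Lie group with maximal compact subgroup $K$. Pull back $\mathrm{Spin}(\fk)$ along $\Ad:K\to SO(\fk)$. Since $\pi_1(K)=\pi_1(G)$, this double cover of $K$ extends to a double cover $G'$ of $G$. Let $\epsilon$ be the constant twist whose fibre is the algebra of compact operators on the odd functions in $L^2(G')$. It accounts for the possible lack of an equivariant spin$^c$ structure on $K$.

\subsection{Nuclearity}\label{sect:nuclearity}
We consider two kinds of $G$-spaces $X$:
\begin{enumerate}
\item[(a)] $X$ is a locally compact group on which $G$ acts continuously by automorphisms;
\item[(b)] $X=L/H$, where $L$ is a Lie group, $H$ is a closed subgroup with finitely many components, and $G$ acts through a continuous homomorphism $\phi:G\to L$.
\end{enumerate}

We need three facts on a connected locally compact group $S$ \cite{Iw,MZ}. First, there is a continuous homomorphism from a connected Lie group to $S$ whose image is normal and has cocompact closure. Second, $S$ has a largest compact normal subgroup $C$, and $S/C$ is a Lie group. Third, $S=C\,Z_S(C)$, where $Z_S(C)$ is the centralizer of $C$.

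\begin{proposition}\label{nuclear}
Let $G$ be connected and let $X$ be of kind (a) or (b). If $A$ is a type I $G$-algebra with a continuous equivariant injection $\widehat A\to X$, then $A\rtimes G$ is nuclear.
\end{proposition}

\begin{proof}
By the first fact and Lemma \ref{permanence} (4), we may assume that $G$ is a connected Lie group. We use induction on $\dim G$, the case of the trivial group being clear.

Suppose that $\fg$ has a proper ideal whose quotient is abelian or compact simple. Let $M$ be the corresponding analytic subgroup, with its Lie group topology. Then $G/\overline M$ is amenable, and we conclude by induction and Lemma \ref{permanence} (4).

Assume from now on that there is no such ideal. Then $G$ is perfect, so $\rho(G)$ is closed and semialgebraic for each finite dimensional representation $\rho$. Moreover, every continuous homomorphism from $G$ to a compact group is trivial, by the Peter-Weyl theorem. We make two observations.
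\begin{enumerate}
\item[(i)] If $G$ acts trivially on $\widehat A$, then $A\rtimes G$ is nuclear, by Lemma \ref{permanence} (5) and Lemma \ref{factor}.
\item[(ii)] Let $G$ act on a space $Z$ through $\rho(G)$, with locally closed orbits, and suppose that each $\rho(G_z)$ has finitely many components. These conditions hold for semialgebraic actions. Given a continuous equivariant map $\widehat A\to Z$, it suffices to treat the algebras $A_z$ with $z$ fixed by $G$.
\end{enumerate}
To prove (ii), note that $\pi_0(\ker\rho)$ is a discrete normal subgroup of the connected group $G/(\ker\rho)_0$, so it is abelian. Hence $\pi_0(G_z)$ is amenable. If $z$ is not fixed, then $A_z\rtimes(G_z)_0$ is nuclear by induction, and $A_z\rtimes G_z$ is nuclear by Lemma \ref{permanence} (4). Now apply Lemma \ref{factor}.

\emph{Case (a).} Let $E=X\rtimes G$ and let $\phi:G\to E_0$ be the inclusion, so that $G$ acts on $X\subseteq E$ by conjugation. Let $C$ be the largest compact normal subgroup of $E_0$. It is normal in $E$, so conjugation defines a representation $\rho$ of $E$ on the Lie algebra $\mathfrak e$ of $E_0/C$. Apply (ii) to the map $\rho:X\to\operatorname{End}(\mathfrak e)$, where $G$ acts on the target by conjugation. By (i), it remains to show that if $\rho(x)$ commutes with $\rho(\phi(G))$, then $x$ commutes with $\phi(G)$.

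Let $\mathfrak s$ be the image of $\fg$ in $\mathfrak e$. For $\xi\in\mathfrak s$ we have $\operatorname{ad}(\rho(x)\xi)=\operatorname{ad}\xi$, so $\rho(x)\xi-\xi$ is central in $\mathfrak e$. Therefore $\rho(x)$ fixes $[\mathfrak s,\mathfrak s]=\mathfrak s$ pointwise. This means that $\phi$ and $\phi'=x\phi x^{-1}$ agree modulo $C$. The group $E_0/Z_{E_0}(C)$ is compact, so $\phi(G)$ centralizes $C$. Hence $g\mapsto\phi(g)^{-1}\phi'(g)$ is a continuous homomorphism from $G$ to $C$. It is trivial, and $\phi'=\phi$.

\emph{Case (b).} Apply (ii) to the map $lH\mapsto\Ad(l)\fh$ into a Grassmannian. After conjugating $H$, we may assume that $\phi(G)$ lies in the normalizer $L'$ of $\fh$ and that $\widehat A$ maps into $L'/H$. The representation $\rho$ of $L'$ on $\mathfrak l'/\fh$ is trivial on $H_0$, so $\rho(H)$ is finite. Consider
\[
L'/H\longrightarrow GL(\mathfrak l'/\fh)/\rho(H).
\]
The closed group $\rho(\phi(G))$ acts on the target with closed orbits and finite stabilizers. By (ii) we may assume that it has a fixed point. It is then finite and connected, hence trivial. This gives $d\phi(\fg)=d\phi([\fg,\fg])\subseteq\fh$. So $\phi(G)$ lies in the normal subgroup $H_0$ of $L'$ and acts trivially on $L'/H$. We conclude by (i).
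\end{proof}

\subsection{The assembly map and the ring structure}

\begin{theorem}\label{mainthm}
\begin{enumerate}
\item Let $G$ be a second countable locally compact group such that $G/G_0$ satisfies BC for all coefficients. Let $\tau$ be any twist on $G$ for the conjugation action, or more generally any twist on an invariant locally closed subset of a space of kind (a) or (b). Then the assembly map
\[
K^{\rm top}_\bullet(G;\Gamma_0(\tau))\longrightarrow K_\bullet(\Gamma_0(\tau)\rtimes_rG)
\]
is an isomorphism.
\item Let $G$ be an almost connected Lie group, $K$ a maximal compact subgroup, $V=\fg/\fk$, and $\tau$ any twist on $G$. Then the map \eqref{assembly} and the Connes-Kasparov map
\[
K_\bullet((\Gamma_0(\tau)\otimes C_0(V))\rtimes K)\longrightarrow K_\bullet(\Gamma_0(\tau)\rtimes_rG)
\]
are isomorphisms, and
\[
K_\bullet(\Gamma_0(\tau)\rtimes_rG)\cong K_K^\bullet(K,\tau|_K).
\]
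\item If in addition $G$ is connected and $\tau|_K$ is multiplicative, then the isomorphisms
\begin{align*}
K^K_\bullet(K,\tau|_K)&\cong KK^G_{\bullet+\dim K}(C_0(G/K),\Gamma_0(\tau\otimes\epsilon))\\
&\cong K_{\bullet+\dim K}(\Gamma_0(\tau\otimes\epsilon)\rtimes_rG)
\end{align*}
carry the Pontryagin product to ring structures on the last two groups. If $\pi_1(G)$ is torsion-free, $\epsilon$ may be omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Proposition \ref{nuclear} shows that $\Gamma_0(\tau)\rtimes G_0$ is nuclear. So is its quotient $\Gamma_0(\tau)\rtimes_rG_0$, and Theorem \ref{nuclearthm} applies.

(2) The space $G/K$ is a cocompact universal proper $G$-space, so \eqref{assembly} is the map in (1). The Connes-Kasparov map differs from it by an isomorphism of the domains \cite[\S 7]{CEN}.

For the last assertion we adapt the chain of isomorphisms in \cite{FM}. There are $K$-equivariant diffeomorphisms $G/K\cong V$ and $G\cong K\times V$, where $K$ acts on $G$ and on itself by conjugation and $K\subseteq G$ corresponds to $K\times\{0\}$ \cite[Chapter XV, Theorem 3.1]{Ho}. Twists for $K$ are classified up to Morita equivalence by $H^3_K(-,\ZZ)$ \cite{AS}. Hence $\Gamma_0(\tau)$ is $K$-equivariantly Morita equivalent to $\Gamma(\tau|_K)\otimes C_0(V)$. We obtain
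\begin{align*}
KK^G_\bullet(C_0(G/K),\Gamma_0(\tau))&\cong KK^K_\bullet(C_0(V),\Gamma_0(\tau))\\
&\cong KK^K_\bullet(C_0(V),\Gamma(\tau|_K)\otimes C_0(V))\\
&\cong KK^K_\bullet(\CC,\Gamma(\tau|_K)).
\end{align*}
The first isomorphism is restriction to $K$ \cite[Theorem 5.8]{Ka}, \cite[Proposition 3.2]{MN}. The third holds because $C_0(V)$ is invertible for the tensor product in $KK^K$, by Bott periodicity for $V\oplus V=V\otimes\CC$. The last group is $K_K^\bullet(K,\tau|_K)$ by the Green-Julg theorem.

(3) Left translation identifies $TK$ equivariantly with $K\times\fk$. Up to a degree shift by $\dim K$, its Clifford bundle is Morita equivalent to $\epsilon|_K$. Twisted Poincar\'e duality \cite{EEK} therefore gives
\[
K^K_\bullet(K,\tau|_K)\cong K_K^{\bullet+\dim K}(K,(\tau\otimes\epsilon)|_K).
\]
Now apply (2) to $\tau\otimes\epsilon$. If $\pi_1(G)$ is torsion-free, then $H^3_K(\mathrm{pt},\ZZ)=\operatorname{Ext}(\pi_1(K),\ZZ)=0$. So $\epsilon|_K$ is Morita trivial, and we can apply (2) to $\tau$ itself.
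\end{proof}

When $V$ is $K$-spin$^c$, the Thom isomorphism identifies the domain of the Connes-Kasparov map with $K_{\bullet+\dim V}(\Gamma_0(\tau)\rtimes K)$. This is the form used in \cite{FM}.

\begin{example}\label{mautner}
The theorem applies to $SL(n,\RR)$ and to its universal cover for $n\ge3$. The first has torsion in its fundamental group, and the second is not linear. It also applies to
\[
G=(\CC^3)^3\rtimes(SL(3,\CC)\times\RR),\qquad (s,t)\cdot(v_1,v_2,v_3)=(sv_1,\,e^{it}sv_2,\,e^{i\sqrt2t}sv_3).
\]
For $v\ne0$, the conjugacy class of $(v,v,v)$ is $\{(w,e^{it}w,e^{i\sqrt2t}w):w\ne0,\ t\in\RR\}$, which is not locally closed. The conjugation action is not amenable either, since the nonamenable group $G$ fixes the identity.
\end{example}

\begin{example}
If $\Lambda$ is a group with $r$ generators, then $\operatorname{Hom}(\Lambda,G)$ is a closed invariant subset of $G^r$. Theorem \ref{mainthm} (1) therefore holds for every twist on such a space of representations. This includes the spaces of flat $G$-bundles on compact connected surfaces, framed at a point.
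\end{example}

\begin{remark}
The reduced crossed product in Theorem \ref{mainthm} cannot be replaced by the full one. Take $G=SL(3,\CC)$ and any twist $\tau$ on $G$. The functor $\cO'(A)=(1-\gamma)K_\bullet(A\rtimes G)$ has six-term sequences and commutes with inductive limits, so the proofs of Lemmas \ref{fibres} and \ref{semialg} apply to it. The centralizer of a noncentral element is solvable or isomorphic to $GL(2,\CC)$. These groups have the Haagerup property, so $\gamma$ restricts to $1$ on them \cite{HK}. Hence $\cO'$ vanishes on the sections over the complement of the centre. Projective representations of $G$ lift, so $\cO'(\Gamma_0(\tau))\cong\cO'(\CC)^3$. This group is nonzero: the class of the Kazhdan projection is a nonzero element of the kernel of $K_0(C^*G)\to K_0(C_r^*G)$, and that map is injective on $\gamma K_0(C^*G)$.
\end{remark}

\begin{remark}
The hypothesis on $G/G_0$ is the one made in \cite[Theorem 1.2]{CEN}. For discrete $G$, the algebra $\CC$ is an equivariant direct summand of $C_0(G)$, so the conclusion of Theorem \ref{mainthm} (1) implies the Baum-Connes conjecture for $G$. A counterexample to that conjecture has been announced in \cite{OAI}. As for nuclearity in Theorem \ref{nuclearthm}, the statement for $A=C_0(G/\Lambda)$, with $\Lambda$ a discrete subgroup, is equivalent to the Baum-Connes conjecture for $\Lambda$, by Theorem \ref{known} (3). Our argument gives no information about this when $\Lambda$ is not amenable.
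\end{remark}

\begin{thebibliography}{CEN}

\bibitem[Ab]{Ab} F. Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. 197 (2003).

\bibitem[ADR]{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, 2000.

\bibitem[AS]{AS} M. Atiyah and G. Segal, \emph{Twisted $K$-theory}, Ukr. Math. Bull. 1 (2004).

\bibitem[BL]{BL} S. Barlak and X. Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. 316 (2017); arXiv:1511.02697.

\bibitem[CE]{CE} J. Chabert and S. Echterhoff, \emph{Permanence properties of the Baum-Connes conjecture}, Doc. Math. 6 (2001).

\bibitem[CEN]{CEN} J. Chabert, S. Echterhoff and R. Nest, \emph{The Connes-Kasparov conjecture for almost connected groups and for linear $p$-adic groups}, Publ. Math. IH\'ES 97 (2003), 239--278.

\bibitem[ChE]{ChE} M.-D. Choi and E. Effros, \emph{Separable nuclear $C^*$-algebras and injectivity}, Duke Math. J. 43 (1976).

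\bibitem[Co]{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[EEK]{EEK} S. Echterhoff, H. Emerson and H. J. Kim, \emph{$KK$-theoretic duality for proper twisted actions}, Math. Ann. 340 (2008).

\bibitem[ELN]{ELN} S. Echterhoff, K. Li and R. Nest, \emph{The orbit method for the Baum-Connes conjecture for algebraic groups over local function fields}, J. Lie Theory 28 (2018); arXiv:1704.08548.

\bibitem[FM]{FM} C.-K. Fok and V. Mathai, \emph{The ring structure of twisted equivariant $KK$-theory for noncompact Lie groups}, arXiv:1903.05298.

\bibitem[FHT]{FHT} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted $K$-theory} I, J. Topol. 4 (2011); III, Ann. of Math. 174 (2011).

\bibitem[HK]{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

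\bibitem[Ho]{Ho} G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem[Iw]{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. 50 (1949).

\bibitem[Ka]{Ka} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem[KS]{KS} G. Kasparov and G. Skandalis, \emph{Groups acting properly on ``bolic'' spaces and the Novikov conjecture}, Ann. of Math. 158 (2003).

\bibitem[LG]{LG} P.-Y. Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des I}, $K$-Theory 16 (1999).

\bibitem[MN]{MN} R. Meyer and R. Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology 45 (2006).

\bibitem[MZ]{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem[OAI]{OAI} OpenAI, \emph{An irrational-trace counterexample to reduced Baum-Connes}, preprint, September 2026.

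\bibitem[Ro]{Ro} J. Rosenberg, \emph{Some results on cohomology with Borel cochains, with applications to group actions on operator algebras}, Oper. Theory Adv. Appl. 17 (1986).

\bibitem[SW]{SW} A. Sims and D. Williams, \emph{An equivalence theorem for reduced Fell bundle $C^*$-algebras}, New York J. Math. 19 (2013).

\bibitem[Ta]{Ta} T. Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, Publ. Res. Inst. Math. Sci. 50 (2014); arXiv:1301.6883.

\bibitem[Tu]{Tu} J.-L. Tu, \emph{La conjecture de Baum-Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem[We]{We} Z. Wei, \emph{A proof of the Baum-Connes conjecture for real semisimple Lie groups with coefficients on flag varieties}, arXiv:1211.4544.

\end{thebibliography}

\end{document}
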